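# Speeds, singularities and uniqueness of measure-valued traveling waves in a mutation–selection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griette constructed one measure-valued traveling wave, of speed $c^*=2\sqrt{-\lambda_1}$, for a reaction–diffusion equation with nonlocal mutation and competition. We prove that waves exist exactly for $c\ge c^*$. Every wave is a positive continuous function times a principal eigenmeasure, and every principal eigenmeasure occurs at every speed $c\ge c^*$. Hence, for any competition kernel, all waves are singular below the critical mutation rate, and none is singular at or above it. The eigenmeasure determines the wave above an explicit speed. A symmetry-breaking example shows that a restriction on the speed is necessary.

## 1. Introduction

### 1.1 Setting

We consider
$$u_t=u_{xx}+\mu(M\star u-u)+u\,(a(y)-K\star u),\qquad (M\star u)(y)=\int_Y M(y,z)\,u(dz).\tag{1}$$
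Here $x\in\mathbb R$, $Y=\overline\Omega$ for a nonempty bounded open set $\Omega\subset\mathbb R^d$, and $dy$ is Lebesgue measure on $\Omega$. We assume only that

* $\mu>0$ and $a\in C(Y)$;
* $M,K\in C(Y\times Y)$, with $M\ge M_0>0$ and $0<k_0\le K\le k_1$;
* $\int M(y,z)\,dy=1$ for all $z$.

This is weaker than Assumption 1 of [Gr].

Let $\mathcal M$ be the space of finite signed measures on $Y$, with the total variation norm, and write $\langle\nu,\psi\rangle=\int\psi\,d\nu$. A function $f$ is identified with the measure $f\,dy$. Put
$$A=\max a,\qquad \Omega_0=\{a=A\},\qquad J\nu=\mu M\star\nu,\qquad L=J+a-\mu,$$
$$r=-\lambda_1=\inf\{s:\ L\phi\le s\phi\text{ for some positive }\phi\in C(Y)\}.$$
Let $\mathcal E$ be the set of probability measures $\varphi$ with $L\varphi=r\varphi$.

If $1/(A-a)\in L^1(\Omega)$, the *critical mutation rate* $\mu_0$ is the inverse of the spectral radius of
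$$f\mapsto\int \frac{M(\cdot,z)f(z)}{A-a(z)}\,dz$$
on $C(Y)$. Otherwise we set $\mu_0=0$.

We use the notion of wave from [Gr]. A *solution with speed $c$* is a nonnegative transition kernel $u(x,dy)$ satisfying
$$-u''-cu'=Lu-(K\star u)u\tag{2}$$
against all test functions $\xi(x)\psi(y)$ with $\xi\in C_c^\infty(\mathbb R)$ and $\psi\in C(Y)$. All terms must be locally finite; that is, the mass $m(x)=u(x,Y)$ is in $L^2_{\rm loc}$. A solution is a *wave* if, for every nonzero $\phi\ge0$ in $C_c(\mathbb R\times Y)$, the quantity $\iint\phi(x-s,y)\,u(x,dy)\,dx$ has a positive lower limit as $s\to-\infty$ and tends to $0$ as $s\to+\infty$. No global bound is assumed.

### 1.2 Previous results

Coville [C1, C2] showed that principal eigenvectors of $L$ can be singular measures. Griette [Gr, Theorem 2.7] proved that if $r>0$, there is a wave of speed $c^*=2\sqrt r$. He obtained singular waves only when $K$ is independent of $y$, as products $\rho(x)\varphi(dy)$. He left open:

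* existence for $c>c^*$ with general $K$;
* nonexistence for $c<c^*$;
* whether waves are singular for general $K$;
* uniqueness and stability.

To my knowledge, this is still the best result for (1).

More is known for related models in which the principal eigenvector is unique and regular. For finitely many types, Girardin found the set of speeds [Gi1] and the asymptotics at the leading edge [Gi2]. He proved uniqueness when the diffusion rates are equal and all types feel the same competition [Gi2]. For mutations given by a Laplacian, the speeds were found by Alfaro, Coville and Raoul [ACR], and Berestycki, Jin and Silvestre [BJS] proved uniqueness for $K=K(z)$. See also [ABD, GG, GN]. These results do not cover (1), where $r$ may lie in the essential spectrum and $\mathcal E$ may be infinite-dimensional.

### 1.3 New results

**Theorem A (speeds).** *A wave of speed $c\in\mathbb R$ exists if and only if $r>0$ and $c\ge c^*=2\sqrt r$.*

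For $r>0$ and $c\ge c^*$, put $\kappa=\sqrt{c^2/4-r}$ and $\lambda=c/2-\kappa>0$. Put $j=1$ if $c=c^*$, and $j=0$ otherwise.

**Theorem B (structure of all waves).** *Let $r>0$ and $c\ge c^*$.*

1. *Every wave $u$ of speed $c$ belongs to $C^\infty(\mathbb R;\mathcal M)$. There are $\varphi\in\mathcal E$, $t>0$ and a positive $h\in C(\mathbb R\times Y)$ such that*
$$u(x,dy)=h(x,y)\,\varphi(dy),\qquad \lim_{x\to+\infty}\frac{h(x,y)}{x^je^{-\lambda x}}=t\quad\text{uniformly in }y.$$
*We call $\varphi=\lim_{x\to+\infty}u(x)/m(x)$ the edge measure of $u$.*
2. *Every $\varphi\in\mathcal E$ is the edge measure of a wave of speed $c$.*

Combined with the description of $\mathcal E$ in Lemma 1 below, this settles the question of singularity. The answer depends on neither $K$ nor $c$.

**Corollary C.** *For every wave $u$ and every $x\in\mathbb R$:*

* *if $\mu>\mu_0$, then $u(x)$ has a positive continuous density;*
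* *if $\mu=\mu_0$, then $u(x)$ has an integrable, unbounded density;*
* *if $\mu<\mu_0$, then $u(x)$ has a nonzero singular part, carried by $\Omega_0$.*

*If $r>0$, $\mu<\mu_0$ and $\Omega_0$ has at least two points, then each speed $c\ge c^*$ has a continuum of waves that are distinct modulo translation.*

**Theorem D (uniqueness).** *Let $r>0$ and*
$$c^{**}=2\sqrt{A\,(1+\omega_K/k_0)},\qquad \omega_K=\max_{y,z}|K(y,z)-K(z,y)|.$$

1. *Suppose that $c\ge c^{**}$, or that $K$ is independent of $y$ and $c\ge c^*$. Then the edge measure is a bijection from the waves of speed $c$, modulo translation, onto $\mathcal E$.*
2. *There are smooth data $\Omega,\mu,a,M$, with $\mathcal E$ a single smooth density, that have the following property. For every $\bar c\ge c^*$ there is a smooth positive $K$ for which each speed in $[c^*,\bar c]$ has at least three waves, distinct modulo translation. These data satisfy Assumption 1 of [Gr].*

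For symmetric $K$ we have $c^{**}=2\sqrt A$, so $(c^{**})^2-(c^*)^2\le4\mu$. A different kind of non-uniqueness is known when competition is nonlocal in space [HKNT]. Stability is not addressed here.

The main new step is a differential Harnack inequality between measures (Lemma 6). It shows that a wave divided by a suitable scalar function is monotone in $x$. This gives convergence in total variation without a spectral gap.

## 2. The linear problem

Put $b=r+\mu-a$, so that $L-r=J-b$. Let $J^*\psi(z)=\mu\int M(y,z)\psi(y)\,dy$ and $L^*=J^*+a-\mu$. Parts (i)–(iii) of the next lemma are essentially in [C1, C2, Gr]. We prove them because our hypotheses are weaker.

**Lemma 1.**

(i) *If $\mu>\mu_0$, then $b>0$ on $Y$, and $J^*\psi=b\psi$ for some positive $\psi\in C(Y)$. If $\mu\le\mu_0$, then $b=A-a$.*

(ii) *If $\mu\ge\mu_0$, then $\mathcal E$ consists of one measure $(f/b)\,dy$, with $f$ positive and continuous. If $\mu<\mu_0$, each $\varphi\in\mathcal E$ has a singular part $\sigma\neq0$ carried by $\Omega_0$, and $\varphi\mapsto\sigma/\|\sigma\|$ is a bijection onto the probability measures on $\Omega_0$.*

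(iii) *For each $\varepsilon>0$ there is a positive $\psi_\varepsilon\in C(Y)$ with $|L^*\psi_\varepsilon-r\psi_\varepsilon|\le\varepsilon\psi_\varepsilon$.*

(iv) *Let $\mu\le\mu_0$, $0<\varepsilon<\max b$ and $Z=\{b>\varepsilon\}$. There are $\theta>0$ and a bounded Borel function $\psi$, positive on $Z$ and zero elsewhere, with $J^*\psi\le(b-\theta)\psi$ on $Z$.*

*Proof.* Let $0\le\omega\in L^1(\Omega)$ be nonzero. The operators $f\mapsto J(\omega f)$ and $g\mapsto J^*(\omega g)$ are compact and positive on $C(Y)$, with positive spectral radii $\gamma(\omega)$ and $\gamma^*(\omega)$. The Krein–Rutman theorem gives corresponding nonnegative eigenfunctions $f_\omega,g_\omega$. They are positive, and the ratio of maximum to minimum of each is at most $\max M/M_0$. By Fubini's theorem,
$$\gamma(\omega)\int\tilde\omega f_\omega g_{\tilde\omega}=\gamma^*(\tilde\omega)\int\omega f_\omega g_{\tilde\omega}.$$
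Hence $\gamma=\gamma^*$. The same identity shows that $\gamma$ is strictly increasing, continuous in $L^1$, and comparable to $\|\omega\|_{L^1}$.

(i) For $s>A-\mu$ let $\omega_s=1/(s+\mu-a)$. Then $\gamma(\omega_s)$ decreases continuously from $\mu/\mu_0\in(0,\infty]$ to $0$. With $f=f_{\omega_s}$ and $g=g_{\omega_s}$,
$$(L-s)(\omega_sf)=(\gamma(\omega_s)-1)f,\qquad (L^*-s)(\omega_sg)=(\gamma(\omega_s)-1)g.$$
So a positive $\phi$ with $L\phi\le s\phi$ exists exactly when $s>A-\mu$ and $\gamma(\omega_s)\le1$. This proves (i), and shows that $\gamma(1/b)=\min(1,\mu/\mu_0)$.

(ii) A measure $\varphi\ge0$ solves $b\varphi=J\varphi$ exactly when $\varphi=(F/b)\,dy+\sigma$, where $\sigma\ge0$ is carried by $\{b=0\}$ and $0\le F\in C(Y)$ satisfies
$$F=J(F/b)+J\sigma.$$
If $\gamma(1/b)<1$, the Neumann series determines $F$ from $\sigma$. If $\gamma(1/b)=1$, integration against $g_{1/b}/b$ gives $\sigma=0$. Then $F-\min(F/f_{1/b})f_{1/b}$ is a nonnegative eigenfunction with a zero, so it vanishes.

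(iii) The function $a_\varepsilon=\min(a,A-\varepsilon)$ has critical mutation rate $0$, and its value of $r$ lies in $[r-\varepsilon,r]$. Take the function $\psi$ that (i) gives for $a_\varepsilon$.

(iv) We have $\gamma(1_Z/b)<\gamma(1/b)\le1$. So for small $\theta>0$, the weight $\omega=1_Z/(b-\theta)$ satisfies $\gamma(\omega)\le1$. Take $\psi=\omega g_\omega$. ∎

In particular $\mathcal E\ne\emptyset$, and $A-\mu\le r=\langle\varphi,a\rangle\le A$ for $\varphi\in\mathcal E$.

## 3. A priori estimates and nonexistence

Put $\Lambda=\mu+\|a\|_\infty+k_1|A|/k_0$. We will use the following consequence of variation of constants. If $w\ge0$ and $w''\le\theta^2w$ between $x$ and $x+s$, with $\theta>0$, then
$$0\le w(x+s)\le w(x)\cosh\theta s+\theta^{-1}w'(x)\sinh\theta s.\tag{3}$$
If the hypotheses hold on all of $\mathbb R$, this gives $|w'|\le\theta w$.

**Lemma 2.** *A nonzero solution $u$, modified on a null set of $x$, belongs to $C^\infty(\mathbb R;\mathcal M)$ and satisfies*
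$$0<m\le A/k_0,\qquad -Cu\le u'\le Cu,\qquad u\ge C^{-1}m\,dy.\tag{4}$$
*The constant $C$ is uniform for bounded $c$ and for $k_0\le K\le k_1$. Consequently, $u$ is a wave if and only if $\liminf_{-\infty}m>0$ and $m(+\infty)=0$.*

*Proof.* For $\psi\in C(Y)$, the function $U=\langle u,\psi\rangle$ satisfies
$$|U|+|U''+cU'|\le C(m+m^2)\|\psi\|_\infty.$$
So it has a $C^1$ representative with $\|U\|_{C^1(I)}\le C_I\|\psi\|_\infty$ on each compact interval $I$. By the Riesz theorem and the separability of $C(Y)$, $u$ has a representative that is locally Lipschitz in norm. The right side of (2) is then norm-continuous. Green's formula on intervals gives $u\in C^2(\mathbb R;\mathcal M)$, and (2) then gives smoothness.

Testing (2) with $1$ gives
$$-m''-cm'\le(A-k_0m)m.$$
We apply the Keller–Osserman argument. Suppose $m(x_0)>0$, and let $\chi=(1-(x-x_0)^2/R^2)^2$ on $|x-x_0|\le R$. At a maximum point of $\chi m$,
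$$\chi(k_0m-A)\le-\chi''+2\chi'^2/\chi-c\chi'=O(1/R).$$
Letting $R\to\infty$ gives $A>0$ and $m(x_0)\le A/k_0$.

Therefore $-u''-cu'+\Lambda u\ge Ju\ge\mu M_0m\,dy$. Applying (3) to $e^{cx/2}u(x,E)$, for each Borel set $E$, gives the bound on $u'$. It follows that $m>0$.

Finally, $-m''-cm'+\Lambda m\le(A+\Lambda)m$. The maximum principle for bounded functions on $\mathbb R$ gives $u(x,E)\ge\mu M_0|E|\,m(x)/(A+\Lambda)$. ∎

For $W=\langle u,\psi_\varepsilon\rangle$, which is comparable to $m$, Lemma 1(iii) gives
$$(r-\varepsilon-k_1m)W\le-W''-cW'\le(r+\varepsilon-k_0m)W.\tag{5}$$

**Lemma 3.** *If $u$ is a wave of speed $c$, then $r>0$ and $c\ge c^*$. Moreover, $m(x)=O(e^{-(\lambda-\varepsilon)x})$ at $+\infty$ for every $\varepsilon>0$.*

*Proof.* Suppose $r\le0$, and take $\varepsilon<k_0\liminf_{-\infty}m$. By (5), $(W'+cW)'$ is bounded below by a positive constant near $-\infty$. This is impossible, since $W'+cW$ is bounded.

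Now let $0<s<r$ and $\varepsilon<r-s$. For large $x$, the function $\zeta=W'/W$ satisfies
$$\zeta'\le-(\zeta^2+c\zeta+s).$$
Since $W\to0$, $\zeta$ is negative at arbitrarily large points. If $c<2\sqrt s$, the polynomial is bounded below by a positive multiple of $1+\zeta^2$ on $\zeta\le0$. Then $\zeta$ would reach $-\infty$ at a finite point. Hence $c\ge2\sqrt s$.

The same inequality gives $\limsup_{+\infty}\zeta\le-c/2+\sqrt{c^2/4-s}$. Let $s\uparrow r$. ∎

This proves the "only if" part of Theorem A. **From now on $r>0$ and $c\ge c^*$.**

Scale $\psi_{r/2}$ so that its minimum is $1$. Put $W=\langle u,\psi_{r/2}\rangle$ and $\delta=r/(4k_1)$. Call a solution *normalized* if $W(0)=\delta$.

**Lemma 4.** *A nonzero solution with $W\le\delta$ at some point is a wave, and it has a unique normalized translate. A normalized wave satisfies*
$$m\ge C^{-1}\ \text{ on }(-\infty,0],\qquad m\le Ce^{-\eta x}\ \text{ on }\mathbb R,\tag{6}$$
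*where $C,\eta>0$ are uniform for bounded $c$.*

*Proof.* By (5), $W''+cW'\le-rW/4$ wherever $W\le\delta$.

Suppose $W(x_0)\le\delta$ and $W'(x_0)\ge0$. Continuing to the left, we find that $W<\delta$ and that $e^{cx}W'$ is positive and decreasing on $(-\infty,x_0)$. This forces $W$ to become negative. So $W'<0$ wherever $W\le\delta$, and $\{W\le\delta\}$ is either a right half-line or $\mathbb R$.

On this set, $\zeta=W'/W$ satisfies $\zeta<0$ and $\zeta'\le-c\zeta-r/4$. With $\eta=r/(4c)$, integration gives
$$W(x)\le\delta e^{\eta/c}e^{-\eta(x-x_1)}\qquad\text{if }x\ge x_1\text{ and }W(x_1)\le\delta.$$
Letting $x_1\to-\infty$ excludes the whole line. The claims now follow from Lemma 2. ∎

We write $u_n\rightharpoonup u$ if $\langle u_n,\psi\rangle\to\langle u,\psi\rangle$ locally uniformly for each $\psi\in C(Y)$. For nonnegative $u_n$, this implies $K\star u_n\to K\star u$ locally uniformly on $\mathbb R\times Y$, because $\{K(y,\cdot):y\in Y\}$ is compact in $C(Y)$.

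**Lemma 5.** *Let $u_n$ be normalized waves with speeds $c_n\to c$ and kernels $K_n\to K$ uniformly, where $k_0\le K_n\le k_1$. Then along a subsequence $u_n\rightharpoonup u$, where $u$ is a normalized wave for $c$ and $K$.*

*Proof.* By (4), the $u_n$ are bounded and equi-Lipschitz in norm. The Arzelà–Ascoli theorem gives a convergent subsequence. By the preceding remark the limit solves (2). It has $W(0)=\delta$, so Lemma 4 applies. ∎

## 4. Proof of Theorem B(1)

Let $u$ be a normalized wave. Put $v=e^{cx/2}u$ and $V=K\star u$. Then (2) becomes
$$Pv=0,\qquad P=P_0-J,\qquad P_0=-\partial_x^2+\kappa^2+b+V.$$
By Lemmas 2 and 3,
$$\|v(x)\|\to0\ \text{ at }-\infty,\qquad \|v(x)\|=O(e^{(\kappa+\varepsilon)x})\ \text{ at }+\infty\text{ for every }\varepsilon>0.\tag{7}$$

Following Calabi, we say that a continuous function $N$ satisfies $N''\ge F$ *in the barrier sense* if, for each $x_0$, some $C^2$ function $n\le N$ has $n(x_0)=N(x_0)$ and $n''(x_0)\ge F(x_0)$. The maximum principle applies to such inequalities, because a function touching $N$ from above also touches $n$ from above.

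### 4.1 Scalar comparison functions

Let $e_\kappa(x)=e^{\kappa x}$ if $\kappa>0$, and $e_0(x)=x$. Call $q\in C(\mathbb R)$ *admissible* if $q>0$, $\liminf_{-\infty}q>0$, and $q$ decays exponentially at $+\infty$. We use the following classical facts about $w''=(\kappa^2+q)w$; see [H, Chapter XI].

There is a positive solution tending to $0$ at $-\infty$, unique up to a factor. It is increasing and convex, and $w'(-\infty)=0$. At $+\infty$ there is a basis of solutions asymptotic to $e^{\pm\kappa x}$, or to $x$ and $1$ if $\kappa=0$. Our solution is unbounded, so we can normalize it by
$$w_q\sim e_\kappa\quad\text{at }+\infty.$$
If $\kappa>0$, the relative error is exponentially small.

The function $\zeta_q=w_q'/w_q>0$ solves $\zeta'+\zeta^2=\kappa^2+q$. Integrating the Wronskian from $-\infty$ shows that
$$q\le\tilde q\ \Longrightarrow\ \zeta_q\le\zeta_{\tilde q}\ \text{ and }\ w_{\tilde q}\le w_q.\tag{8}$$

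By (4) and (6), we can choose an admissible $\bar q=C_0e^{-\eta x}$ with
$$V\le\bar q,\qquad V_x\ge\bar q'\qquad\text{on }\mathbb R\times Y.$$
The constants $C_0,\eta$ are uniform for bounded $c$. Comparing $\bar q$ with its translates in (8) shows that $\zeta_{\bar q}'\le0$.

### 4.2 A differential Harnack inequality

**Lemma 6.** *We have $v'\le\zeta_{\bar q}\,v$. That is, the measure $v(x)/w_{\bar q}(x)$ is nonincreasing in $x$.*

*Proof.* Fix a small $\varepsilon>0$. Put
$$\Theta=e^{\varepsilon x}w_{\bar q},\qquad\zeta=\Theta'/\Theta=\zeta_{\bar q}+\varepsilon,\qquad D=v'-\zeta v.$$
It suffices to show that $D\le0$. Note that $D^+\le Cv$ by (4), and that
$$\Theta''/\Theta=\zeta'+\zeta^2=\kappa^2+\bar q+2\varepsilon\zeta_{\bar q}+\varepsilon^2.$$

*Step 1: two inequalities.* From $Pv=0$ we get $P(v')=-V_xv$ and $P(\zeta v)=-\zeta''v-2\zeta'v'$. Hence
$$(P-2\zeta')D=\big[(\zeta'+\zeta^2)'-V_x\big]v\le0.\tag{9}$$
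Next, let $w=\langle v,\psi\rangle$ with $\psi\ge0$ bounded and Borel. Then
$$w''\le(\kappa^2+\bar q+\varepsilon^2)w\ \text{ on }\mathbb R\quad\Longrightarrow\quad\langle D,\psi\rangle\le0\ \text{ on }\mathbb R.\tag{10}$$
Indeed, under this hypothesis $\Theta w'-\Theta'w$ is nonincreasing and tends to $0$ at $-\infty$.

*Step 2: the positive part of $D$.* For a bounded Borel $\psi\ge0$, let $N=\langle D^+,\psi\rangle$. Fix $x_0$, and let $E$ be the positive set of a Hahn decomposition of $D(x_0)$. The function $n=\langle D,\psi1_E\rangle$ touches $N$ from below at $x_0$. Since $V-2\zeta'\ge0$, inequality (9) gives, at $x_0$,
$$n''\ge\kappa^2N+X,\qquad X=\langle D^+,b\psi\rangle-\int_E\psi\,JD\,dy.$$
We now choose $\psi$ so that $X\ge\theta N$, with $\theta>0$ independent of $x_0$.

Suppose first that $\mu\le\mu_0$. Let $Z=\{b>\varepsilon^2\}$. The indicator of any Borel subset of $Y\setminus Z$ satisfies the hypothesis of (10). So $D^+$ is carried by $Z$. With $\psi$ and $\theta$ from Lemma 1(iv),
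$$X\ge\langle D^+,b\psi-J^*\psi\rangle\ge\theta N.$$

Suppose next that $\mu>\mu_0$. Take $\psi$ from Lemma 1(i). It satisfies the hypothesis of (10), so $\langle D^-,\psi\rangle\ge N$. Both $D^+$ and $D^-$ therefore have mass at least $N/\max\psi$. Using $b\psi=J^*\psi$, we get
$$X=\int_{Y\setminus E}\psi\,JD^+dy+\int_E\psi\,JD^-dy\ge\theta N,\qquad\theta=\frac{\mu M_0\int\psi\,dy}{\max\psi}.$$

*Step 3: conclusion.* In both cases $N''\ge(\kappa^2+\theta)N$ in the barrier sense. Take $\kappa<\kappa_1<\sqrt{\kappa^2+\theta}$. By (7), $N/\cosh\kappa_1x$ tends to $0$ at both ends. It cannot have a positive maximum, so $N\equiv0$. Since $D^+$ is carried by $\{\psi>0\}$, we conclude that $D\le0$. ∎

### 4.3 A Phragmén–Lindelöf principle

**Lemma 7.** *Let $D\in C^2(\mathbb R;\mathcal M)$ satisfy $\|D^+\|\to0$ at $-\infty$ and $\|D^+\|=o(e_\kappa)$ at $+\infty$. If $P_0D\le0$ on $\mathbb R$, or if $PD\le0$ on $\mathbb R$, then $D\le0$.*

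*Proof.* The function $q=k_0m/2$ is admissible, and $q<V$. The solution $w_q\int_x^\infty w_q^{-2}$ of $w''=(\kappa^2+q)w$ is positive, convex and bounded at $+\infty$, hence nonincreasing. Let $\Gamma$ be its sum with $w_q$. Then $\Gamma''=(\kappa^2+q)\Gamma$, and $\|D^+\|/\Gamma\to0$ at both ends.

If $P_0D\le0$, the Hahn decomposition argument above gives
$$\|D^+\|''\ge(\kappa^2+2q)\|D^+\|$$
in the barrier sense. So $\|D^+\|/\Gamma$ has no positive maximum, and $D\le0$.

Now suppose $PD\le0$ and $D^+\not\equiv0$. Fix $\varphi_0\in\mathcal E$. The continuous function $JD^+/(\Gamma J\varphi_0)$ attains its maximum $\alpha>0$ at some $(x_0,y_0)$. Let $H=D-\alpha\Gamma\varphi_0$. Since $b\varphi_0=J\varphi_0$,
$$P_0H\le JD^+-\alpha\Gamma J\varphi_0-\alpha\Gamma(V-q)\varphi_0\le-\alpha\Gamma(V-q)\varphi_0.\tag{11}$$
By the first case, $H\le0$, so $D^+\le\alpha\Gamma\varphi_0$. Since $M>0$, equality at $(x_0,y_0)$ forces $D^+(x_0)=\alpha\Gamma(x_0)\varphi_0$.

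Let $E$ be the positive Hahn set of $D(x_0)$. Then $\varphi_0(E)=1$, and $H(x_0)$ vanishes on $E$. The function $H(\cdot)(E)$ has a maximum at $x_0$, so $(P_0H)(x_0)(E)\ge0$. This contradicts (11). ∎

### 4.4 The edge measure

By Lemma 6, $v/w_{\bar q}$ decreases to a measure $\Phi\ge0$ as $x\to+\infty$. By monotonicity, the convergence is in norm. Hence $v(x+s)/w_{\bar q}(s)\to e^{\kappa x}\Phi$ as $s\to+\infty$, locally uniformly in $x$. Passing to the limit in $Pv=0$ gives $b\Phi=J\Phi$.

It follows that $P(w_q\Phi)=(V-q)w_q\Phi$ for every admissible $q$. Lemma 7 then yields
$$w_{q_1}\Phi\le v\le w_{q_0}\Phi\qquad\text{for all admissible }q_0\le V\le q_1.\tag{12}$$
Take $q_0=k_0m$ and $q_1=\bar q$. Then (12) shows that $\Phi\ne0$, so $\Phi=t\varphi$ with $t>0$ and $\varphi\in\mathcal E$.

It remains to find a continuous density. The function $g=Jv/J\Phi$ is continuous and lies between $w_{q_1}$ and $w_{q_0}$. For each $y\in Y$, consider
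$$-H''+(\kappa^2+b(y)+V(x,y))H=b(y)g(x,y),\qquad w_{q_1}\le H\le w_{q_0}.$$
The two bounds are a subsolution and a supersolution, so a solution $H(\cdot,y)$ exists. It is unique, by Lemma 7 applied to $\pm(H_1-H_2)\delta_y$. Uniqueness and the Arzelà–Ascoli theorem show that $y\mapsto H(\cdot,y)$ is continuous into $C^2_{\rm loc}(\mathbb R)$.

Now
$$P_0(H\Phi)=gb\Phi=gJ\Phi=Jv=P_0v.$$
Lemma 7 gives $v=H\Phi$. Thus $h=te^{-cx/2}H$ has the required properties, and Theorem B(1) is proved. ∎

For the critical speed we need a version of this convergence that is uniform as $\kappa\to0$.

**Lemma 8.** *A normalized wave with speed $c\le c^*+1$ and edge measure $\varphi$ satisfies*
$$e^{-C/(1+x)}m(x)\varphi\le u(x)\le e^{C/(1+x)}m(x)\varphi\qquad(x\ge0),\tag{13}$$
*with $C$ independent of the wave and of $c$.*

*Proof.* Keep $q_0=k_0m$ and $q_1=\bar q$. By (12), it suffices to bound
$$\log\frac{w_{q_0}(x)}{w_{q_1}(x)}=\int_x^\infty\tau,\qquad\tau=\zeta_{q_1}-\zeta_{q_0}\ge0.$$
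By (6), $q_0\ge l^{-2}$ on $(-\infty,0]$ for a uniform $l>0$. Wronskian comparison with $e^{x/l}$ gives $\zeta_{q_0}(0)\ge1/l$. Since $\zeta_{q_0}'\ge-\zeta_{q_0}^2$, we get $\zeta_{q_0}\ge1/(x+l)$ for $x\ge0$. Hence
$$\tau'=q_1-q_0-(\zeta_{q_1}+\zeta_{q_0})\tau\le\bar q-\frac{2\tau}{x+l}.$$
Also $\tau(0)\le\zeta_{q_1}(0)\le C$, by (3) on $[-1,0]$. Multiplying by $(x+l)^2$ and integrating gives $\tau\le C(x+l)^{-2}$. ∎

## 5. Existence: Theorem B(2) and the end of Theorem A

Fix $\varphi\in\mathcal E$.

**The case $c>c^*$.** We adapt to measures the usual scheme of exponential barriers and a fixed point, as in [BNPR]. Choose $0<\beta<\min(\lambda,2\kappa)$ and $B\ge\max\{1,k_1/(\beta(2\kappa-\beta))\}$. Put
$$\overline\rho=e^{-\lambda x},\qquad\underline\rho=\big(e^{-\lambda x}-Be^{-(\lambda+\beta)x}\big)^+.$$
Direct computation gives, in the sense of distributions,
$$-\overline\rho''-c\overline\rho'=r\overline\rho,\qquad-\underline\rho''-c\underline\rho'\le(r-k_1\overline\rho)\underline\rho.$$

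Let $\mathcal C$ be the closed convex set of weak-$*$ continuous maps $u:\mathbb R\to\mathcal M$ with $\underline\rho\varphi\le u\le\overline\rho\varphi$. We give it the locally convex topology of the convergence $\rightharpoonup$, which is metrizable on $\mathcal C$.

Let $G>0$ be the integrable fundamental solution of $-\partial_x^2-c\partial_x+\Lambda$. Since $0<\lambda<c$, the function $(G+|G'|)e^{\lambda x}$ is integrable. Define
$$V_u=\min(K\star u,\ k_1A/k_0),\qquad Tu=G*\big[(L+\Lambda-V_u)u\big].$$
The operator $L+\Lambda-V_u$ preserves order, and $0\le V_u\le k_1\overline\rho$. So
$$(r+\Lambda-k_1\overline\rho)\underline\rho\,\varphi\le(L+\Lambda-V_u)u\le(r+\Lambda)\overline\rho\,\varphi,$$
and hence $T\mathcal C\subset\mathcal C$.

The map $T$ is continuous, by the remark before Lemma 5 and dominated convergence. Its image is locally equi-Lipschitz in norm, hence relatively compact. The Schauder–Tychonoff theorem gives a fixed point $u$.

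We check that the truncation in $V_u$ is inactive. Where $m>A/k_0$ we have $V_u\ge A$, so $(e^{cx}m')'\ge0$. Suppose this set is nonempty. Since $m(+\infty)=0$, it contains a point $x_1$ with $m'(x_1)<0$. Continuing to the left,
$$m'(x)\le m'(x_1)e^{-c(x-x_1)}\qquad\text{for all }x\le x_1.$$
This contradicts $m\le e^{-\lambda x}$, because $\lambda<c$.

So $m\le A/k_0$, and $u$ solves (2). It is a wave by Lemma 4. Its edge measure is $\varphi$, because $\underline\rho/\overline\rho\to1$ at $+\infty$.

**The case $c=c^*$.** Take normalized waves with edge measure $\varphi$ and speeds $c_n\downarrow c^*$. By Lemma 5, a subsequence converges to a wave of speed $c^*$. The inequalities (13) pass to the limit, so its edge measure is $\varphi$. ∎

Theorems A and B are now proved. Corollary C follows from Theorem B and Lemma 1(i)–(ii), since the edge measure is invariant under translation.

## 6. Proof of Theorem D(1)

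Surjectivity is Theorem B(2). We prove injectivity.

If $K=K(z)$, then $V$ depends only on $x$. Taking $q_0=q_1=V$ in (12) gives $u=m(x)\varphi$, where
$$-m''-cm'=m\big(r-\langle\varphi,K\rangle m\big).$$
Here $m$ is positive and bounded, with $m(+\infty)=0$. So $m$ is the classical Fisher–KPP front, which is unique up to translation.

Now let $c\ge c^{**}$, and let $u,\tilde u$ be waves with the same edge measure. Translate one of them so that they have the same constant $t$ in Theorem B. Put $D=e^{cx/2}(u-\tilde u)$ and $\bar u=(u+\tilde u)/2$. Then
$$D''=(c^2/4-L)D+(K\star\bar u)D+(K\star D)\bar u.$$
For positive $\psi\in C(Y)$, let $N_\psi=\langle|D|,\psi\rangle$. Testing with $\psi$ times the sign of $D(x_0)$ gives a Kato inequality, in the barrier sense:
$$N_\psi''\ge\big\langle|D|,(c^2/4-L^*)\psi\big\rangle+\iint\big[\psi(y)K(y,z)-\psi(z)K(z,y)\big]\,|D|(dy)\,\bar u(dz).\tag{14}$$
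For $\psi=1$ we have $L^*1=a$ and $\|\bar u\|\le A/k_0$. So
$$N_1''\ge\big(c^2/4-A-\omega_KA/k_0\big)N_1\ge0.$$
Thus $N_1$ is convex and nonnegative, and $N_1(-\infty)=0$. To conclude that $N_1\equiv0$, it suffices to show that $N_1=o(x)$ at $+\infty$.

If $\kappa=0$, this follows from Theorem B. If $\kappa>0$, then (12) gives $N_1=o(e^{\theta x})$ for some $\theta\in(0,\kappa)$. Take $\psi=\psi_\varepsilon$ with $\varepsilon<\kappa^2-\theta^2$. Since $\|\bar u(x)\|\to0$, inequality (14) gives $N_\psi''\ge\theta^2N_\psi$ on some half-line $[x_1,\infty)$. The maximum principle yields
$$N_\psi(x)\le N_\psi(x_1)e^{-\theta(x-x_1)}.$$
So $N_1\to0$ at $+\infty$, and $u=\tilde u$. ∎

## 7. Proof of Theorem D(2)

Take
$$\Omega=(-1,1),\qquad\mu=\tfrac12,\qquad a=1-y^2,\qquad M(y,z)=\tfrac12+\tfrac14yz.$$
Then $A=1$, $r\ge\frac12$ and $\mu_0=0$. By Lemma 1, $\mathcal E$ consists of one smooth density $\varphi$. It is even, by uniqueness.

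Let $I=(\frac14,\frac12)$. Fix a nonzero smooth even function $0\le\ell\le1$ supported in $\{|y|\ge\frac34\}$. For $R\ge1$, let $k_R\ge0$ be smooth and even, equal to $0$ near $0$, to $1$ on $I$, and to $R$ on $\operatorname{supp}\ell$. Put
$$K(y,z)=\frac1R+k_R(y)\,\ell(z)\,1_{\{yz<0\}}.$$
This kernel is smooth, and (2) is invariant under the reflection $u\mapsto\check u$ induced by $y\mapsto-y$.

Fix $c\in[c^*,\bar c]$. We show that there is a wave that is not even, provided $R$ is large in terms of $\bar c$ and $\ell$.

**Step 1: biased waves.** For $0<\varepsilon\le1$, let $K^\varepsilon(y,z)=K(y,z)+\varepsilon\max(-y,0)$. We use the common bounds $k_0=1/R$ and $k_1=\max K+1$. All waves below then satisfy $m\le R$.

Put $n_\pm=\int_{\pm y>0}\ell\,du$. For $y>0$,
$$K^\varepsilon\star u(y)=\frac mR+k_R(y)n_-,\qquad K^\varepsilon\star u(-y)=\frac mR+k_R(y)n_++\varepsilon ym,$$
$$Ju(y)-Ju(-y)=\frac y4\int z\,u(dz).$$
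These formulas show that the map $T$ of Section 5 preserves the condition "$u\ge\check u$ on $(0,1]$". This condition is closed and convex, and $\overline\rho\varphi$ satisfies it.

Section 5 therefore gives a normalized wave $u_\varepsilon$ of speed $c$ for $K^\varepsilon$ that satisfies this condition. By Lemma 5, along a sequence $\varepsilon\to0$ we have $u_\varepsilon\rightharpoonup u$, where $u$ is a wave for $K$. Suppose, for a contradiction, that $u$ is even.

**Step 2: an even wave has large mass on $I$.** Write $n=n_\pm$, $p=u(\cdot,I)$, $\bar m=\sup m$ and $\mathcal A=-\partial_x^2-c\partial_x+3$. Testing (2) with $\ell1_{\{y>0\}}$ and with $1_I$ gives
$$-n''-cn'\le m-Rn^2,\qquad-p''-cp'\ge\Big(\frac14-\frac mR-n\Big)p+\frac m{32}.$$
Since $n$ is bounded, the first inequality gives $n^2\le\bar m/R\le1$. The second then gives $\mathcal Ap\ge m/32$. As $\mathcal Am\le4m$, the maximum principle yields $p\ge m/128$.

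If $\bar m\le R/100$, then $-(p'+cp)'\ge p/10$ on $\mathbb R$. This is impossible, because $p'+cp$ is bounded and $\liminf_{-\infty}p>0$. So $p(x_0)>R/12800$ at some point $x_0$.

Since $\mathcal Ap\ge0$, inequality (3) applied to $e^{cx/2}p$ gives $|p'|\le C(\bar c)p$. Hence
$$p\ge2c_1R\quad\text{on }[x_0,x_0+1],$$
where $c_1>0$ depends only on $\bar c$.

**Step 3: the asymmetry cannot disappear.** On $(0,1]$, put $D=u_\varepsilon-\check u_\varepsilon\ge0$ and $S=(u_\varepsilon+\check u_\varepsilon)/2$. Let $m_\varepsilon$ be the mass of $u_\varepsilon$, and put
$$N=\langle D,\ell\rangle,\qquad Q=D(I),\qquad\bar n=\langle S,\ell\rangle.$$
The formulas of Step 1 give
$$-D''-cD'=\Big(a-\mu-\frac{m_\varepsilon}R-k_R\bar n\Big)D+k_RNS+\frac y4\Big(\int z\,D(dz)\Big)dy+\varepsilon ym_\varepsilon\check u_\varepsilon.\tag{15}$$
The last term has positive mass on $I$. So the nonnegative function $Q$ has no zero, since at a zero (15) would give $Q''<0$.

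When we test (15) with $\ell$, the two terms containing $k_R$ contribute $-R\bar nN+RN\bar n=0$. Therefore
$$\mathcal AN\ge c_0Q,\qquad c_0=\frac1{16}\int_0^1y\,\ell(y)\,dy>0.$$
For small $\varepsilon$ in our sequence, we have $\bar n\le2$ and $S(I)\ge c_1R$ on $[x_0,x_0+1]$. This follows from Step 2, because $I$ is open and the $u_\varepsilon$ are equi-Lipschitz in norm. Testing (15) with $1_I$ gives
$$\mathcal AQ\ge c_1RN\quad\text{on }[x_0,x_0+1].$$
So the positive function $F=\sqrt{c_1R}\,N+\sqrt{c_0}\,Q$ satisfies $\mathcal AF\ge\sqrt{c_0c_1R}\,F$ on an interval of length $1$. Sturm's comparison theorem, applied to $e^{cx/2}F$, forces
$$\sqrt{c_0c_1R}\le3+\bar c^2/4+\pi^2.$$
This fails for large $R$. Hence $u$ is not even.

**Step 4: three waves.** The waves $u$ and $\check u$ are distinct and have the same mass function. That function is not periodic, so they are not translates of each other. Finally, for the kernel $K$ the map $T$ preserves evenness. So Section 5 also gives an even wave of speed $c$. ∎
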